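\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\MPC}{\operatorname{MPC}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}

\title{Competitive Grading with Heterogeneous Schools:\\ When Is Equilibrium Unique?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the disclosure game of Ostrovsky and Schwarz (2010), in which small schools design transcripts and students are matched to jobs by expected ability. The outcome is known to be unique among ``connected'' equilibria, a restriction on endogenous behavior. We settle the uniqueness question without this restriction. For a smooth positive density of job desirabilities, the outcome is unique in every market if and only if the density is nonincreasing. If the density increases anywhere, however slightly, there are open sets of markets with arbitrarily many equilibrium outcomes. Moreover, a connected and fully informative equilibrium can coexist with one in which every school suppresses information.
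\end{abstract}

\section{Introduction}

Schools decide how much employers learn about their students. A school may publish class ranks, compress its grades, or withhold them. What it gains from each policy depends on how other schools grade, because all graduates compete for the same jobs.

Schools also differ in whom they teach, and a policy that suits a selective school need not suit one with a broad intake. This raises a basic question about competitive disclosure. Do the distributions of students and jobs determine how much is disclosed, or can the same market sustain different grading conventions?

Ostrovsky and Schwarz (2010) introduced a model of this competition and gave a conditional answer. They call an equilibrium \emph{connected} if, around every interior level of expected ability, a single school produces all nearby levels. They show that all connected equilibria disclose the same ``balanced'' amount of information. Connectedness is a property of equilibrium behavior, however, and it can fail when schools differ. Their theorem does not say whether the outcome is unique when no connected equilibrium exists, or whether other equilibria can exist alongside a connected one. To our knowledge, these questions have remained open. We answer both.

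Our first main result gives a condition on jobs alone. If the density of job desirabilities is nonincreasing, so that better jobs are weakly scarcer, then every market has exactly one equilibrium outcome. Schools may differ arbitrarily, and the equilibrium need not be connected. The result covers the uniform distribution.

Our second main result shows that this condition is necessary. If a smooth density increases on some interval, then there are open sets of markets with as many equilibrium outcomes as we please. The interval may be short and the increase may be small. On such an interval, a change in rank is worth more at the bottom than at the top. We show that a chain of schools can amplify this difference without bound, and that two further groups of schools can feed the amplified effect back to its source. Changes in grading then justify themselves.

Finally, we give an explicit market with two types of school in which full disclosure is a connected equilibrium, yet a second equilibrium assigns all the best jobs to one type. Thus the existence of a connected equilibrium does not rule out other outcomes.

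\subsection{Related Literature}

The closest work is Ostrovsky and Schwarz (2010), whose static model we adopt. Beyhaghi, Dikkala and Tardos (2015) bound the welfare loss in that model and also rely on its connected equilibria. Our contribution is a necessary and sufficient condition for uniqueness among all equilibria. We claim no novelty for existence as such; we prove it because we need to locate an equilibrium in a prescribed set.

A related literature has finitely many senders compete for one receiver. Au and Kawai (2020) and Hwang, Kim and Boleslavsky (2023) characterize symmetric equilibria, Du et al.\ (2024) allow different priors, and Banerjee et al.\ (2025) bound the price of anarchy. Our senders take the reward schedule as given and compete for a continuum of prizes.

We verify best responses by comparing a payoff function with a line. This is the affine case of the price functions of Dworczak and Martini (2019). Hwang and Hwang (2025) use such a comparison, between one signal and the secant through two others, to characterize upper-censorship equilibria in a search market. We use the same three-point comparison, and track how one school's choice changes it for other schools.

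Our model is also a rank-based mean field game. Bayraktar and Zhang (2016, Remark 3.4) observed that a reward convex in rank satisfies the monotonicity condition of Lasry and Lions (2007). The first step of our uniqueness proof is a version of their observation. In their setting, and in Bayraktar, Cvitani\'c and Zhang (2019), effort has a strictly convex cost, which turns monotonicity into uniqueness. Our schools have linear objectives, so a further argument is needed. Neither paper gives a converse.

Section~\ref{s:model} presents the model. Section~\ref{s:prelim} contains preliminary results and the example. Section~\ref{s:eq} states the main theorem and explains its proof. Section~\ref{s:ext} discusses its implications and limits, and Section~\ref{s:conc} concludes. All remaining proofs are in the appendices.

\section{Model}\label{s:model}

There is a unit mass of students and a unit mass of jobs. Job desirability has a positive density $m$ on $[q_L,q_H]$. Let $W:[0,1]\to[q_L,q_H]$ be its quantile function, so that $W(t)$ is the desirability of the job of rank $t$. The function $W$ is continuous and strictly increasing, and it is convex when $m$ is nonincreasing. Write $\overline W=\int_0^1W(t)\,dt$.

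There are finitely many types of school, and each individual school is negligible. Type $i$ teaches a mass $\pi_i>0$ of students, whose abilities have an atomless distribution $F_i$ on $[0,1]$. A \emph{market} is a list $(\pi_i,F_i)_i$ with $\sum_i\pi_i=1$. We refer to type $i$ simply as school $i$.

A transcript is a signal of ability, and employers use only the expected ability that it conveys. We identify a distribution with its distribution function and set $C_G(x)=\int_{-\infty}^xG(s)\,ds$. By Strassen (1965), a variable with law $F$ has a conditional expectation with law $G$, given some signal, if and only if $G$ lies in
\[
\MPC(F)=\{G:\ C_G\le C_F\text{ on }[0,1],\ C_G(1)=C_F(1)\}.
\]
This set of mean-preserving contractions is convex and weakly compact. We metrize weak convergence by $d(G,H)=\int_0^1|G-H|\,dx$, which is also the least value of $\E|X-Y|$ over couplings of $G$ and $H$.

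School $i$ chooses $G_i\in\MPC(F_i)$. The \emph{outcome} of the profile is $G=\sum_i\pi_iG_i$. Students are matched to jobs in order of expected ability, with ties broken at random. A student of expected ability $x$ therefore obtains $Q_G(x)=W(G(x))$ if $G$ is continuous at $x$. If $x$ is an atom, $Q_G(x)$ is the average of $W$ over $[G(x-),G(x)]$. In either case $\int Q_G\,dG=\overline W$.

A profile is an \emph{equilibrium} if each school maximizes its average placement, taking $Q_G$ as given:
\[
G_i\in\operatorname*{arg\,max}_{B\in\MPC(F_i)}\int Q_G\,dB\qquad\text{for all }i.
\]
An equilibrium outcome determines the placement of every transcript and the payoff of every school.

\section{Preliminary Analysis}\label{s:prelim}

We first record some properties of best responses and equilibria. We then show by example that outcomes need not be unique.

\subsection{Schools}

Where its information constraint is slack, a school can either merge two transcripts or split one. Neither change can be profitable, so its transcripts must lie on a line.

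\begin{lemma}\label{l:line}
Let $Q$ be continuous and let $M$ maximize $\int Q\,dB$ over $B\in\MPC(F)$. If $(u,v)$ is a component of $\{C_M<C_F\}$, then $Q$ agrees with an affine function on $\supp(M)\cap(u,v)$.
\end{lemma}

A school can also break a tie in favor of most of its tied students. This rules out atoms. We state the conclusion in a form that applies to limits of approximate equilibria.

\begin{lemma}\label{l:atom}
Let $(G_i)$ be a feasible profile with outcome $G$. Suppose there are numbers $u_i$ such that $\sum_i\pi_iu_i=\overline W$ and
\[
u_i\ge\int W(G(x-))\,dB(x)\qquad\text{for all $i$ and all }B\in\MPC(F_i).
\]
Then $G$ is atomless and the profile is an equilibrium. In particular, every equilibrium outcome is atomless.
\end{lemma}

\subsection{Existence}

Since $Q_G$ is discontinuous in $G$, we smooth it. Let $\xi$ be uniform on $[-1,1]$. For $\e>0$, let $G^\e$ be the law of $X+\e\xi$, where $X\sim G$ is independent of $\xi$, and put $Q_G^\e(x)=\E\,W(G^\e(x+\e\xi))$. This function is nondecreasing in $x$ and jointly continuous in $(G,x)$. It satisfies
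\begin{equation}\label{e:smooth}
\int Q_G^\e\,dG=\overline W,\qquad W(G(x-2\e))\le Q_G^\e(x)\le W(G(x+2\e)).
\end{equation}

\begin{proposition}\label{p:exist}
Let $\mathcal K_i\subseteq\MPC(F_i)$ be nonempty, closed and convex. Suppose that, for all small $\e$ and every profile in $\prod_i\mathcal K_i$ with outcome $G$, every maximizer of $\int Q_G^\e\,dB$ over $\MPC(F_i)$ lies in $\mathcal K_i$, for each $i$. Then $\prod_i\mathcal K_i$ contains an equilibrium. In particular, every market has an equilibrium.
\end{proposition}

\subsection{An Example}\label{s:example}

For this example, we rescale so that abilities and desirabilities lie in $[0,132]$ and the total mass is $572$. Both have density $1$ on $[0,22]$ and density $5$ on $[22,132]$. School B has mass $132$, with abilities uniform on $[22,50]$. School A has the remaining mass $440$. Their mean abilities are $36$ and $86$, respectively.

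Full disclosure gives $Q(x)=x$. Every feasible strategy is then optimal, so full disclosure is an equilibrium. It is connected because school A has positive density throughout $[0,132]$.

Now let school A make its transcripts uniform on $[43,129]$. Let school B use density $44/21$ on $[22,32.5]$ and density $220/21$ on $[32.5,43]$. Each distribution has the mass and mean of the school's prior. Its density minus the prior density has the sign pattern $-,+,-$, so it is feasible. The resulting placements are
\[
Q(x)=\begin{cases}
0&x\le22,\\
\frac{44}{21}(x-22)&22\le x\le43,\\
\frac{44}{43}x&43\le x\le129,\\
132&x\ge129.
\end{cases}
\]
The line $\frac{44}{43}x$ lies weakly above $Q$ on $[0,132]$ and equals $Q$ on A's transcripts. The line $\frac{44}{21}(x-22)$ lies weakly above $Q$ on $[22,50]$ and equals $Q$ on B's transcripts. A line has the same integral under all of a school's feasible strategies, so both schools are optimizing.

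In this second equilibrium, school A takes every job above $44$. School B's average placement falls from $36$ to $88/3$. The equilibrium is not connected, since neither school produces a neighborhood of $43$.

\section{Equilibrium}\label{s:eq}

The density of jobs in the example jumps upward. Our main result shows that any increase permits multiplicity, and that nothing else does.

\begin{theorem}\label{t:main}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $m$ is nonincreasing, every market has exactly one equilibrium outcome.
\item Suppose $m$ is continuously differentiable on $[q_L,q_H]$ and $m'(q)>0$ for some $q$. For every integer $K\ge1$, there are masses $(\pi_i)$ and a nonempty open set of atomless prior profiles $(F_i)$ for which the market has at least $2^K$ equilibrium outcomes.
\end{enumerate}
Hence, for a continuously differentiable density, the outcome is unique in every market if and only if $m$ is nonincreasing.
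\end{theorem}

Openness refers to the weak topology on atomless priors. The set in part (b) therefore includes markets in which every school has a smooth, strictly positive ability density on $[0,1]$.

\paragraph{Uniqueness}
Suppose $G$ and $H$ are equilibrium outcomes. Each school weakly prefers its strategy in each equilibrium to its strategy in the other. Summing over schools gives $\int(Q_G-Q_H)\,d(G-H)\ge0$. Convexity of $W$ gives the reverse inequality, so both strategies of each school are optimal in both equilibria.

Lemma~\ref{l:line} then implies that $Q_G-Q_H$ has a constant slope on each set within which a school rearranges its students. Thus no school moves any net mass into the region where $Q_G-Q_H$ rises. But that difference can rise only where $G$ has more mass than $H$. The same holds where it falls, and so the two outcomes coincide.

\paragraph{Multiplicity}
Assume the hypotheses of part (b). Let $w(q)=1/m(q)$ be the value of a marginal gain in rank at job $q$, and let $\overline w=\max w$.

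Consider a school $k$ that is nearly indifferent between two policies. It can \emph{pool} its students and place them at job $a_k$, or \emph{spread} them between jobs $l_k<a_k$ and $h_k>a_k$. Put $\alpha_k=(h_k-a_k)/(h_k-l_k)$. Suppose a mass $c_k$ switches from pooling to spreading, with $c_k<0$ denoting the opposite switch. Writing $\delta_z$ for a unit mass at $z$, the total displacement is
\[
\nu=\sum_kc_k\big(\alpha_k\delta_{l_k}-\delta_{a_k}+(1-\alpha_k)\delta_{h_k}\big).
\]
It changes the rank of a student at $q$ by $S(q)=\nu((-\infty,q))$. To first order, school $k$'s gain from spreading changes by
\begin{equation}\label{e:Delta}
\Delta_k=\alpha_kw(l_k)S(l_k)-w(a_k)S(a_k)+(1-\alpha_k)w(h_k)S(h_k).
\end{equation}

A \emph{loop} is a finite family of triples $l_k<a_k<h_k$ in $(q_L,q_H)$, with weights $c_k\ne0$, that has the following properties. All entries of the triples, which we call \emph{sites}, are distinct, and:
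\begin{enumerate}[label=(L\arabic*)]
\item There is a function $y$ on the sites such that, for each $k$, $y$ agrees with an affine function on $\{l_k,a_k,h_k\}$ and lies strictly below that function at every other site in $(l_k,h_k)$.
\item For each $k$, $c_k\Delta_k>4\overline w\,c_k^2$.
\end{enumerate}
Condition (L1) lets us assign abilities to the sites so that each school wants to use only its own three. Condition (L2) says that the displacement rewards each switch that produced it. The margin in (L2) covers the school's effect on its own rank.

\begin{proposition}\label{p:loop}
Every open interval on which $m'>0$ contains all the sites of some loop.
\end{proposition}

The loop has three groups of schools. In the first, each school spreads its students to the two ends of an interval. Since $w$ decreases, this group can turn a small displacement near the bottom of the interval into a much larger one near the top. The second group supplies the small displacement. The third group responds to the large one by pooling, and its response makes the second group's switch profitable. The amplification can be made large enough to cover the losses in these last two links.

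\begin{proposition}\label{p:real}
Fix a family of triples and a finite set $\mathcal C$ of weight vectors, each of which makes the family a loop. Suppose $|c_k|$ does not depend on $c\in\mathcal C$. Then there are masses $(\pi_i)$ and a nonempty open set of atomless prior profiles for which the market has at least $|\mathcal C|$ equilibrium outcomes.
\end{proposition}

Theorem~\ref{t:main}(b) follows. By Proposition~\ref{p:loop}, we can place $K$ loops in disjoint intervals. The function $S$ of each loop vanishes outside its interval, so their union is a loop. Reversing all weights in one of the $K$ components reverses both $c_k$ and $\Delta_k$ there, and so preserves (L2). Proposition~\ref{p:real} applies to the resulting $2^K$ weight vectors.

\section{Extensions and Discussions}\label{s:ext}

\paragraph{Irrelevance of the assignment of students}
The balanced outcome of Ostrovsky and Schwarz (2010) depends only on jobs and the aggregate prior $F=\sum_i\pi_iF_i$. When better jobs are scarcer, we can say exactly when the assignment of students to schools is irrelevant, with no restriction on the equilibrium.

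\begin{corollary}\label{c:bal}
Let $m$ be nonincreasing, and let $G^*$ be the equilibrium outcome when all schools have prior $F$. The equilibrium outcome of the original market equals $G^*$ if and only if $G^*=\sum_i\pi_iG_i$ for some $G_i\in\MPC(F_i)$.
\end{corollary}

\paragraph{Scope of the results}
Uniqueness concerns outcomes. Schools that are indifferent may still divide the same outcome among themselves in different ways. Theorem~\ref{t:main}(b) does not say that every market with a somewhere increasing density has several outcomes. Its construction uses many types of school, and the outcomes it produces are close together. The example in Section~\ref{s:example} shows that two types can suffice, with a sizable effect on placements, when the density rises sharply.

\section{Conclusion}\label{s:conc}

Whether competition pins down disclosure depends on the distribution of jobs. When better jobs are weakly scarcer, the outcome is unique however schools differ. Otherwise, for smooth densities, differences among schools can sustain many grading conventions, and the multiplicity survives small changes in their ability distributions.

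\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Au, P. H., and K. Kawai (2020). Competitive information disclosure by multiple senders. \emph{Games and Economic Behavior} 119, 56--78.
\item Banerjee, S., K. Munagala, Y. Shen, and K. Wang (2025). The price of competitive information disclosure. arXiv:2504.10459.
\item Bayraktar, E., J. Cvitani\'c, and Y. Zhang (2019). Large tournament games. \emph{Annals of Applied Probability} 29. arXiv:1811.00076.
\item Bayraktar, E., and Y. Zhang (2016). A rank-based mean field game in the strong formulation. \emph{Electronic Communications in Probability} 21. arXiv:1603.06312.
\item Beyhaghi, H., N. Dikkala, and \'E. Tardos (2015). Effect of strategic grading and early offers in matching markets. arXiv:1507.02718.
\item Du, Z., W. Tang, Z. Wang, and S. Zhang (2024). Competitive information design with asymmetric senders. \emph{ACM Conference on Economics and Computation}.
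\item Dworczak, P., and G. Martini (2019). The simple economics of optimal persuasion. \emph{Journal of Political Economy} 127, 1993--2048.
\item Glicksberg, I. L. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the American Mathematical Society} 3, 170--174.
\item Hwang, D., and I. Hwang (2025). Competitive information disclosure with heterogeneous consumer search. arXiv:2504.04659.
\item Hwang, I., K. Kim, and R. Boleslavsky (2023). Competitive advertising and pricing. Working paper.
\item Lasry, J.-M., and P.-L. Lions (2007). Mean field games. \emph{Japanese Journal of Mathematics} 2, 229--260.
\item Ostrovsky, M., and M. Schwarz (2010). Information disclosure and unraveling in matching markets. \emph{American Economic Journal: Microeconomics} 2(2), 34--63.
\item Reny, P. J. (1999). On the existence of pure and mixed strategy Nash equilibria in discontinuous games. \emph{Econometrica} 67, 1029--1056.
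\item Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36, 423--439.
\end{list}

\appendix
\section{Omitted Proofs}

This appendix proves the preliminary results, Theorem~\ref{t:main}(a) and Corollary~\ref{c:bal}. Appendix~\ref{a:mult} proves the two propositions behind Theorem~\ref{t:main}(b).

\paragraph{Proof of Lemma~\ref{l:line}}
Take $x_1<x_2<x_3$ in $\supp(M)\cap(u,v)$. Let $M_1,M_2,M_3$ be the conditional laws of $M$ on small disjoint neighborhoods of these points. Choose $\alpha\in(0,1)$ so that $\omega=\alpha M_1-M_2+(1-\alpha)M_3$ has first moment zero. Since $\omega$ also has mass zero, $C_\omega$ vanishes outside a compact subinterval of $(u,v)$. On that subinterval, $C_F-C_M$ is bounded away from zero. Hence $M\pm s\omega\in\MPC(F)$ for small $s>0$, and optimality gives $\int Q\,d\omega=0$. Shrinking the neighborhoods shows that the three points $(x_j,Q(x_j))$ are collinear. \qed

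\paragraph{Proof of Lemma~\ref{l:atom}}
Fix $i$, and take $A\sim F_i$ and $X\sim G_i$ with $\E[A\mid X]=X$. Fix $s\in(0,1)$. At each atom $x$ of $G$ with $\Pr(X=x)>0$, the conditional law of $A$ is atomless and has mean $x$. On the event $X=x$, reveal in addition whether $A$ exceeds its conditional $s$-quantile. Let $X'$ be the new posterior mean.

At such an atom, $X'>x$ with conditional probability $1-s$, and then $G(X'-)\ge G(x)$. Away from the atoms of $G$, we have $X'=X$ and $G(X'-)=G(X)$. Therefore
\[
u_i\ge\E\,W(G(X'-))\ge\int W(G(x))\,dG_i(x)-s(q_H-q_L).
\]
Let $s\to0$ and sum over schools to obtain
\[
\overline W=\sum_i\pi_iu_i\ge\int W(G(x))\,dG(x)\ge\int Q_G\,dG=\overline W.
\]
The last inequality is strict if $G$ has an atom. Thus $G$ is atomless and $u_i=\int Q_G\,dG_i$ for every $i$. The hypothesis now says that each $G_i$ is a best response. Finally, every equilibrium satisfies the hypothesis with $u_i=\int Q_G\,dG_i$, because $Q_G(x)\ge W(G(x-))$. \qed

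\paragraph{Proof of Proposition~\ref{p:exist}}
For small $\e$, the best-response correspondence to $Q_G^\e$ maps the compact convex set $\prod_i\mathcal K_i$ into itself. It has nonempty convex values and a closed graph. By the Kakutani--Fan--Glicksberg theorem (Glicksberg, 1952), it has a fixed point.

We pass to the limit by an argument in the spirit of Reny (1999). Take $\e_n\to0$ such that these fixed points converge to a profile $(G_i)\in\prod_i\mathcal K_i$ and their payoffs converge to $(u_i)$. Let $Q_n$ be the corresponding smoothed placement functions. By \eqref{e:smooth}, $\sum_i\pi_iu_i=\overline W$ and $\liminf_nQ_n(x)\ge W(G(x-))$ for every $x$. Fatou's lemma gives $u_i\ge\int W(G(x-))\,dB$ for all $B\in\MPC(F_i)$, so Lemma~\ref{l:atom} applies. For the last statement, take $\mathcal K_i=\MPC(F_i)$. \qed

\paragraph{Proof of Theorem~\ref{t:main}(a)}
Existence follows from Proposition~\ref{p:exist}. Let $(G_i)$ and $(H_i)$ be equilibria with outcomes $G$ and $H$. All these distributions are atomless by Lemma~\ref{l:atom}. Put $\Gamma=G-H$ and $\Gamma_i=G_i-H_i$.

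\medskip\noindent\textbf{Step 1}: Both $G_i$ and $H_i$ are optimal against both $Q_G$ and $Q_H$.

Let $X(t)=\min\{x:G(x)\ge t\}$ and $T(t)=H(X(t))$ for $t\in(0,1)$. Then $\int Q_H\,dG=\int_0^1W(T(t))\,dt$. The measure $dQ_G$ is the image of $W'(t)\,dt$ under $X$. Integration by parts therefore gives
\[
\int Q_G\,dH=q_H-\int_0^1T(t)W'(t)\,dt,\qquad \overline W=q_H-\int_0^1tW'(t)\,dt.
\]
Consequently,
\begin{equation}\label{e:breg}
\int Q_H\,dG+\int Q_G\,dH-2\overline W=\int_0^1\Big[W(T(t))-W(t)-W'(t)(T(t)-t)\Big]dt.
\end{equation}
The integrand on the right is nonnegative because $W$ is convex. On the other hand, optimality gives $\int Q_G\,dH_i\le\int Q_G\,dG_i$ and $\int Q_H\,dG_i\le\int Q_H\,dH_i$ for each $i$. Summing shows that the left side is nonpositive. All these inequalities are therefore equalities, and the integrand vanishes almost everywhere.

\medskip\noindent\textbf{Step 2}: On the open set $\{\Gamma\ne0\}$, the ratio $(Q_G-Q_H)/\Gamma$ is positive and locally constant.

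By Step 1, $W$ is affine between $t$ and $T(t)$ for almost every $t$. If $G(x)<t<H(x)$, then $X(t)>x$, so $T(t)\ge H(x)$. If $H(x)<t<G(x)$, then $X(t)\le x$, so $T(t)\le H(x)$. In either case, letting $t\to G(x)$ shows that $W$ is affine between $G(x)$ and $H(x)$. The ratio is the slope of $W$ on this interval. The intervals for nearby values of $x$ overlap, so they have the same slope.

\medskip\noindent\textbf{Step 3}: Each $\Gamma_i$ is absolutely continuous.

Let $M_i=(G_i+H_i)/2$ and $O_i=\{C_{M_i}<C_{F_i}\}$. Outside $O_i$, the differentiable nonnegative functions $C_{F_i}-C_{G_i}$ and $C_{F_i}-C_{H_i}$ vanish, and so do their derivatives. Thus $\Gamma_i=0$ outside $O_i$. It follows that $d\Gamma_i$ is the sum of its restrictions to the components of $O_i$, and that each restriction has total mass zero.

For a component $J$, put $E_J=\supp(M_i)\cap J$. The restriction of $d\Gamma_i$ to $J$ is carried by $E_J$. By Step 1, $M_i$ is optimal against both $Q_G$ and $Q_H$. By Lemma~\ref{l:line}, both functions are affine on $E_J$.

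If $Z\subseteq E_J$ is Lebesgue null, then so is $Q_G(Z)$. Since $W^{-1}$ is absolutely continuous, $G(Z)=W^{-1}(Q_G(Z))$ is null as well. The map $G$ sends $dG$ to Lebesgue measure, so $Z$ is $dG$-null and hence $dG_i$-null. The same holds for $dH_i$, which proves the claim.

\medskip\noindent\textbf{Step 4}: $\Gamma=0$.

Let $\sigma$ be the sign of $(Q_G-Q_H)'$, which exists almost everywhere. Since $Q_G-Q_H$ is affine on $E_J$, the function $\sigma$ is almost everywhere constant on $E_J$. Step 3 then gives $\int_J\sigma\,d\Gamma_i=0$. Summing over components and schools yields $\int_0^1\sigma\Gamma'\,dx=0$.

By Step 2, $\sigma$ is the sign of $\Gamma'$ almost everywhere on $\{\Gamma\ne0\}$. Also, $\Gamma'=0$ almost everywhere on $\{\Gamma=0\}$. Hence $\int_0^1|\Gamma'|\,dx=0$. As $\Gamma$ is absolutely continuous and $\Gamma(0)=0$, we conclude that $G=H$. \qed

\paragraph{Proof of Corollary~\ref{c:bal}}
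Necessity is immediate. Conversely, suppose $G^*=\sum_i\pi_iG_i$ with $G_i\in\MPC(F_i)$. The outcome of any feasible profile lies in $\MPC(F)$, and $G^*$ maximizes $\int Q_{G^*}\,dB$ over that set. Thus no school can improve on $G_i$, and $(G_i)$ is an equilibrium. Its outcome is the only one by Theorem~\ref{t:main}(a). \qed

\section{Construction of Multiple Equilibria}\label{a:mult}

Throughout this appendix, $m$ is positive and continuously differentiable. Hence $W$ is twice continuously differentiable, with $W'(t)=w(W(t))$.

\subsection{Proof of Proposition~\ref{p:loop}}

Choose a compact subinterval on which $w'<0$. The definition of a loop is unaffected by an increasing affine relabeling of the sites, with the values of $w$ carried along. We may therefore label this subinterval $[0,3]$ and assume that $w'\le-\kappa<0$ on it. Write $w_0=w(0)$ and $w_1=w(1)$.

\medskip\noindent\textbf{Step 1}: Auxiliary functions.

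For $a\in(0,1)$, define
\[
A(a)=\frac{w(a)-(1-a)w_0}{a},\qquad B(a)=\frac{w(a)-aw_1}{1-a}.
\]
Then $A\le w_0$ and $B\ge w_1+\kappa$. Moreover,
\[
B-A=\frac{1-a}{a}\big(w_0-w(a)\big)+\frac{a}{1-a}\big(w(a)-w_1\big)\ge\kappa.
\]
Thus $(w_0+\kappa)A\le w_0(A+\kappa)\le w_0B$. In other words,
\begin{equation}\label{e:AB}
A\le rB,\qquad r:=\frac{w_0}{w_0+\kappa}<1.
\end{equation}
Put $\theta=r/(1+r)$, so that $\theta<1/2$, and let
\[
U(a)=\frac1\theta\Big(\frac{1-a}{a}\Big)^{\theta},\quad
V(a)=\frac1{1-\theta}\Big(\frac{a}{1-a}\Big)^{1-\theta},\quad
\mu(da)=a^{-1-\theta}(1-a)^{\theta-2}\,da.
\]
Direct calculation gives
\begin{equation}\label{e:UV}
dU=-(1-a)\,d\mu,\qquad dV=a\,d\mu,\qquad (1-a)V(a)=r\,aU(a).
\end{equation}

\medskip\noindent\textbf{Step 2}: The triples and weights.

For small $\e>0$, put
\[
d_2=V(\e),\qquad d_3=rU(1-\e),\qquad \beta=\frac{\e}{6-4\e},\qquad\alpha=\frac{4\e}{2+\e}.
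\]
The three groups have the following base positions and total weights.
\[
\begin{array}{c|ccc|c|c}
\text{Group}&l&a&h&(h-a)/(h-l)&\text{Total weight}\\\hline
1&0&a\in[\e,1-\e]&1&1-a&M_1=\mu([\e,1-\e])\\
2&\e/3&2\e/3&2-\e&1-\beta&M_2=d_2/\beta\\
3&1-\e/2&2-2\e&2&\alpha&-M_3=-d_3/\alpha
\end{array}
\]
Each group has $N$ triples, and each triple has $1/N$ of its group's total weight. For the $n$th triple, add $n/N^2$ to the base values of $l$ and $h$. In groups 2 and 3, subtract $n/N^2$ from the base value of $a$. In group 1, choose the middle site $a$ so that $\mu([a,1-\e])=(n/N)M_1$.

For large $N$, all sites are distinct and lie in $[0,3]$. Within each group, $l$ and $h$ increase with $n$, while $a$ decreases.

As $\e\to0$, the quantities $d_2$ and $d_3$ have exact orders $\e^{1-\theta}$ and $\e^\theta$. The quantities $M_2$ and $U(\e)$ have order $\e^{-\theta}$, and $M_3$ has exact order $\e^{\theta-1}$. Since $\theta<1/2$, we have $d_2/d_3\to0$. This is the amplification described in the text.

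\medskip\noindent\textbf{Step 3}: Condition (L2).

Fix $\e$, let $N\to\infty$, and write $s=n/N$. The values of $S$ at the $n$th triple are Riemann sums. They differ from the expressions below by errors that tend to zero uniformly in $n$, and so does the quantity \eqref{e:Delta}. We compute its limit $\Delta$ in each group.

\emph{Group 1.} At the triple with middle site $a$, put $P=U(a)-U(1-\e)\ge0$. By \eqref{e:UV}, the group's own contributions to $S$ at its three sites are
\[
P,\qquad P-V(a)+V(\e),\qquad -V(a)+V(\e).
\]
Group 2 contributes $-d_2=-V(\e)$ at the middle and right sites. Group 3 contributes $-d_3$ at the right site. Hence
\[
S(l)=P,\qquad S(a)=P-V(a),\qquad S(h)=-V(a)-d_3.
\]
Using \eqref{e:AB} and \eqref{e:UV},
\begin{align*}
\Delta&=-aA(a)P+(1-a)B(a)V(a)-aw_1d_3\\
&\ge arB(a)\big(U(a)-P\big)-aw_1d_3
=a\big(B(a)-w_1\big)d_3\ge\e\kappa d_3>0.
\end{align*}

\emph{Group 2.} Put $P=U(\e)-U(1-\e)+(1-\beta)sM_2$, which is $O(\e^{-\theta})$. Then
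\[
S(l)=P,\qquad S(a)=P-(1-s)d_2,\qquad S(h)=(1-\alpha)M_3-(1-s)d_2.
\]
Therefore
\[
\Delta=\big[(1-\beta)w(\e/3)-w(2\e/3)\big]P+O(d_2)+\beta w(2-\e)(1-\alpha)M_3.
\]
The bracket is $O(\e)$, so the first two terms are $O(\e^{1-\theta})$, uniformly in $s$. The last term is positive and has exact order $\e^\theta$. For small $\e$, $\Delta$ is thus positive and bounded away from zero in $s$.

\emph{Group 3.} Put $R=(1-\alpha)(1-s)M_3\ge0$. Then
\[
S(l)=-V(1-\e)-sd_3,\qquad S(a)=R-sd_3-d_2,\qquad S(h)=R.
\]
Since $w(l)\ge w(a)\ge w(h)$,
\[
\Delta\le w(l)\big[d_2+d_3-\alpha V(1-\e)\big].
\]
By \eqref{e:UV}, $V(1-\e)=d_3(1-\e)/\e$. Hence $\alpha V(1-\e)/d_3\to2$ as $\e\to0$, while $d_2/d_3\to0$. For small $\e$, $\Delta$ is negative and bounded away from zero in $s$.

Fix such an $\e$. For all large $N$, each $\Delta_k$ has the sign of $c_k$, and $|\Delta_k|$ is bounded below by a positive constant independent of $N$. Since $\max_k|c_k|\to0$, condition (L2) holds for large $N$.

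\medskip\noindent\textbf{Step 4}: Condition (L1).

Assign one line to each group:
\[
L_1(q)=0,\qquad L_2(q)=q-\tfrac56\e,\qquad L_3(q)=\lambda\big(q-1+\tfrac14\e\big).
\]
Here $\lambda>1$ is chosen so that $L_2$ and $L_3$ meet at $2-\frac32\e$. We check the sites of other groups that fall within each group's range.
\begin{itemize}
\item The range of group 1 contains the left and middle sites of group 2, where $L_2<L_1$. It also contains the left sites of group 3, where $L_3<L_1$.
\item The range of group 2 contains the middle and right sites of group 1, where $L_1<L_2$. It also contains the left and middle sites of group 3, where $L_3<L_2$.
\item The range of group 3 contains the right sites of group 1, where $L_1<L_3$. It also contains the right sites of group 2, where $L_2<L_3$.
\end{itemize}
These strict inequalities hold at the base positions, and hence at the actual sites for large $N$.

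For triple $k$ in group $g$, define the affine function
\[
Y_k(q)=L_g(q)+\zeta\big[(q-a_k)^2-q^2\big],
\]
and set $y=Y_k$ on that triple. For small $\zeta>0$, the comparisons between groups remain strict.

It remains to consider a site $z\in(l_k,h_k)$ of another triple $k'$ in the same group. If $a_{k'}<a_k$, then $h_{k'}>h_k$, so $z\le a_{k'}$. If $a_{k'}>a_k$, then $l_{k'}<l_k$, so $z\ge a_{k'}$. In either case $z$ is closer to $a_{k'}$ than to $a_k$. Thus $y(z)=Y_{k'}(z)<Y_k(z)$, which proves (L1). \qed

\subsection{Proof of Proposition~\ref{p:real}}

We build a reference market with atomic priors and show that every nearby atomless market has the required equilibria. We use the following continuity property.

\begin{lemma}\label{l:couple}
If $G\in\MPC(F)$ and $F'$ is any distribution on $[0,1]$, there is $G'\in\MPC(F')$ with $d(G,G')\le d(F,F')$.
\end{lemma}
\begin{proof}
Take $A\sim F$ and $X\sim G$ with $\E[A\mid X]=X$. On an extension of the probability space, take $A'\sim F'$ with $\E|A-A'|=d(F,F')$. Then $X'=\E[A'\mid X]$ has a law in $\MPC(F')$, and $\E|X-X'|\le\E|A-A'|$.
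\end{proof}

\noindent\textbf{Step 1}: Assigning abilities to sites.

List the sites as $z_1<\dots<z_J$ and put $t_j=W^{-1}(z_j)$. Take $y$ from (L1). For large $\lambda$, the numbers $\lambda z_j-y(z_j)$ increase strictly with $j$. An increasing affine map sends them to points $0<x_1<\dots<x_J<1$. Choose also $x_{J+1}\in(x_J,1)$.

When a triple $k$ is fixed, we use $l,a,h$ for the indices of its three sites. By (L1), the corresponding points $(x_j,z_j)$ lie on an increasing line $\Lambda_k$, and $z_j<\Lambda_k(x_j)$ for every other $j$ between $l$ and $h$. In particular, $x_a=\alpha_kx_l+(1-\alpha_k)x_h$.

Let $Q^0$ equal $q_L$ below $x_1$, $z_j$ on $[x_j,x_{j+1})$, and $q_H$ from $x_{J+1}$ onward. Choose $\rho>0$ so small that the points $0,x_1,\dots,x_{J+1},1$ are more than $4\rho$ apart and, for every $k$,
\begin{equation}\label{e:below}
Q^0<\Lambda_k\quad\text{on }I_k\setminus\{x_l,x_a,x_h\},\qquad I_k:=[x_l-\rho,x_h+\rho].
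\end{equation}

\medskip\noindent\textbf{Step 2}: The markets.

For each $k$, define the spread and pooled distributions
\[
\sigma_k^+=\alpha_k\delta_{x_l}+(1-\alpha_k)\delta_{x_h},\qquad\sigma_k^-=\delta_{x_a},
\]
and put $\overline\nu=\frac12\sum_k|c_k|(\sigma_k^++\sigma_k^-)$. For small $\tau>0$, the reference market has two kinds of school.
\begin{itemize}
\item \emph{Active} school $k$ has mass $\tau|c_k|$. Its reference prior is supported on $\{x_l-\rho/2,\ x_h+\rho/2\}$ and has mean $x_a$.
\item \emph{Passive} school $j\in\{1,\dots,J+1\}$ has reference prior $\delta_{x_j}$. Its mass $b_j$ is determined by
\[
b_1+\dots+b_j+\tau\,\overline\nu([0,x_j))=t_j,\qquad t_{J+1}:=1.
\]
\end{itemize}
For small $\tau$, the masses are positive and sum to one. The reference market does not depend on $c\in\mathcal C$. Let $\mathcal U_\tau$ be the set of atomless prior profiles in which each prior is at distance less than $\tau^4$ from its reference prior. This set is nonempty and open.

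Fix $c\in\mathcal C$. Let the \emph{target} $T_k$ be $\sigma_k^+$ if $c_k>0$ and $\sigma_k^-$ if $c_k<0$. Then
\begin{equation}\label{e:target}
\sum_k|c_k|T_k=\overline\nu+\tfrac12\widehat\nu^{\,c},
\end{equation}
where $\widehat\nu^{\,c}$ is the image of $\nu$ under $z_j\mapsto x_j$. Write $\|c\|=\sum_k|c_k|$. By (L2), we can choose $\gamma>0$ so small that, for every $c\in\mathcal C$ and every $k$,
\begin{equation}\label{e:margin}
|\Delta_k|>4E_k,\qquad E_k:=\overline w\big(|c_k|+\gamma\|c\|/\rho\big).
\end{equation}
The measures $\widehat\nu^{\,c}$ are distinct because the sites are distinct. We also require $4\gamma\|c\|$ to be smaller than the $L^1$ distance between the distribution functions of any two of them.

For a market in $\mathcal U_\tau$, give active school $k$ the set
\[
\mathcal K_k=\{B\in\MPC(F_k):d(B,T_k)\le\gamma\}.
\]
Give each passive school its whole strategy set. These sets are closed and convex. They are nonempty for small $\tau$ by Lemma~\ref{l:couple}. We will verify the hypothesis of Proposition~\ref{p:exist} for every $\e\le\tau^2$.

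From now on, constants and $O(\cdot)$ bounds may depend on the loops, $W$, the points $x_j$, $\rho$ and $\gamma$. They are uniform over $\mathcal U_\tau$, over profiles in the chosen sets, and over $\e\le\tau^2$.

\medskip\noindent\textbf{Step 3}: Bounds on placements.

Let $Q=Q_G^\e$ for such a profile, and put $\eta=3\tau^2$. By convexity of $|x-x_j|$, any strategy of passive school $j$ satisfies $\E|X-x_j|<\tau^4$. So all but a fraction $\tau^2$ of its students are within $\tau^2$ of $x_j$. The active schools have total mass $O(\tau)$. Thus \eqref{e:smooth} gives
\begin{equation}\label{e:coarse}
Q(x)\le Q^0(x+\eta)+O(\tau)\qquad\text{for all }x.
\end{equation}

Next let site $j$ belong to triple $k$, and take $x\in[x_j+\tau^2,x_j+2\rho]$. The passive schools contribute $b_1+\dots+b_j+O(\tau^2)$ to $G(x)$. For an active school $k'\ne k$, the distribution function $T_{k'}$ is constant on $[x-\rho,x+\rho]$. Monotonicity and $d(G_{k'},T_{k'})\le\gamma$ then imply
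\[
|G_{k'}(x)-T_{k'}([0,x_j))|\le\gamma/\rho.
\]
For school $k$ itself, the corresponding difference is at most one. By \eqref{e:target} and the definition of the $b_j$,
\[
\big|G(x)-t_j-\tfrac12\tau S(z_j)\big|\le\tau\big(|c_k|+\gamma\|c\|/\rho\big)+O(\tau^2).
\]
Put $g_j=\frac12w(z_j)S(z_j)$. A Taylor expansion of $W$ and \eqref{e:smooth} yield
\begin{equation}\label{e:fine}
|Q(x)-z_j-\tau g_j|\le\tau E_k+O(\tau^2)\qquad\text{for }x\in[x_j+\eta,x_j+\rho].
\end{equation}

\medskip\noindent\textbf{Step 4}: The value of each site.

Fix an active school $k$ and put $u=Q-\Lambda_k$. All its strategies have the same mean, so its best responses maximize $\int u\,dB$. For $j\in\{l,a,h\}$, let $\widehat x_j$ maximize $u$ on $N_j=[x_j-\rho,x_j+\rho]$, and write $u(\widehat x_j)=\tau v_j$.

By \eqref{e:fine}, $u(x_j+\eta)\ge\tau(g_j-E_k)-O(\tau^2)$. On $[x_j-\rho,x_j-\eta)$, inequalities \eqref{e:below} and \eqref{e:coarse} bound $u$ above by a negative constant. On the rest of $N_j$, monotonicity of $Q$ and \eqref{e:fine} give
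\[
u(x)\le\tau(g_j+E_k)-\Lambda_k'\,(x-x_j)+O(\tau^2),
\]
where $\Lambda_k'>0$ is the slope of $\Lambda_k$. It follows that
\[
\widehat x_j=x_j+O(\tau),\qquad |v_j-g_j|\le E_k+O(\tau).
\]
Let $v^+=\alpha_kv_l+(1-\alpha_k)v_h$ and $v^-=v_a$. Then
\[
\big|v^+-v^--\tfrac12\Delta_k\big|\le2E_k+O(\tau).
\]
By \eqref{e:margin} and (L2), for small $\tau$ the difference $v^+-v^-$ has the sign of $c_k$ and is bounded away from zero.

We next show that every best response $B$ satisfies
\begin{equation}\label{e:lower}
\int u\,dB\ge\tau\max\{v^+,v^-\}-O(\tau^2).
\end{equation}
The three points $\widehat x_j+\tau^2$ are within $O(\tau)$ of $x_l,x_a,x_h$. They therefore carry two distributions of mean $x_a$, with weights within $O(\tau)$ of $(\alpha_k,0,1-\alpha_k)$ and $(0,1,0)$, respectively. Both are feasible under the two-point reference prior.

Let $X$ have either law. Lemma~\ref{l:couple} gives a variable $X'$ whose law lies in $\MPC(F_k)$, with $\E|X'-X|\le\tau^4$. Then $X'\ge X-\tau^2$ with probability at least $1-\tau^2$. Since $Q$ is bounded and nondecreasing and $\Lambda_k$ is affine,
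\[
\E\,u(X')\ge\E\,u(X-\tau^2)-O(\tau^2)=\tau v^\pm-O(\tau^2),
\]
with the sign corresponding to the law chosen. This proves \eqref{e:lower}.

\medskip\noindent\textbf{Step 5}: For small $\tau$, every best response of school $k$ lies in $\mathcal K_k$.

Suppose not. Then, for some fixed $c$ and $k$, there is a sequence $\tau\to0$ of instances with best responses $B$ satisfying $d(B,T_k)>\gamma$. Pass to a subsequence along which $B\to B^*$ and each $v_j$ converges. Denote the limits of $v^\pm$ by $v_*^\pm$.

Distance to the interval $[x_l-\rho/2,x_h+\rho/2]$ is a convex, $1$-Lipschitz function. Its integral under $B$ is at most its integral under $F_k$, and hence at most $\tau^4$. Thus $B$ has mass $O(\tau^4)$ outside $I_k$.

On $I_k$, we have $u\le O(\tau)$. Outside any fixed neighborhood of $\{x_l,x_a,x_h\}$ in $I_k$, the function $u$ is eventually bounded above by a negative constant. This follows from \eqref{e:below}, \eqref{e:coarse} and upper semicontinuity of $Q^0$. Together with \eqref{e:lower}, these facts show that $B^*$ is carried by $\{x_l,x_a,x_h\}$. Its mean is $x_a$, so $B^*=p\sigma_k^++(1-p)\sigma_k^-$ for some $p\in[0,1]$.

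The same facts give, for small $\tau$,
\[
\int u\,dB\le\tau\sum_{j\in\{l,a,h\}}v_jB(N_j)+O(\tau^4).
\]
Divide by $\tau$, take limits, and compare with \eqref{e:lower}:
\[
pv_*^++(1-p)v_*^-\ge\max\{v_*^+,v_*^-\}.
\]
By Step 4, $v_*^+-v_*^-$ is nonzero and has the sign of $c_k$. Hence $B^*=T_k$, contradicting $d(B^*,T_k)\ge\gamma$.

\medskip\noindent\textbf{Step 6}: The equilibria are distinct.

Take $\tau$ small enough for all $c\in\mathcal C$. By Step 5 and Proposition~\ref{p:exist}, every market in $\mathcal U_\tau$ has, for each $c$, an equilibrium with $d(G_k,T_k)\le\gamma$ for all active schools. By \eqref{e:target}, its outcome is within $\tau\gamma\|c\|+\tau^4$ of
\[
\sum_jb_j\delta_{x_j}+\tau\overline\nu+\tfrac12\tau\widehat\nu^{\,c}.
\]
By the choice of $\gamma$, these distributions for different $c$ are separated by $\tau$ times a constant strictly greater than $2\gamma\|c\|$. For small $\tau$, the $|\mathcal C|$ equilibrium outcomes are therefore distinct. \qed

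\end{document}
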